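\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Prescribed critical functions in dimension $n\geq 3$:\\
volume, extremals and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq 3$, not
conformal to the round sphere when $n\geq 4$. We show that a smooth function
$f$ is critical for a conformal metric of volume $V$ exactly when
$\max f>\frac{n(n-2)}{4}(\omega_n/V)^{2/n}$ or $f$ is identically equal to
this number. Except on $S^3$, the metric can be chosen so that extremal
functions exist. This settles the three-dimensional case left open by Humbert
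and Vaugon, and adds the exact range of volumes to their theorem in higher
dimensions. We also solve the problem of prescribed critical functions for
every nonconstant weight which is positive somewhere.
\end{abstract}

\noindent{\bf Keywords:} Critical functions, sharp Sobolev inequalities,
conformal metrics.

\noindent{\bf Mathematics Classification:} 53C21, 46E35, 58J05.

\section{Introduction}
\subsection{Critical functions}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of
dimension $n\geq 3$. We write $S_g$ for its scalar curvature,
$\Delta_g=-\mathrm{div}_g\nabla$ for its Laplacian, $\omega_n$ for the volume
of the unit sphere $S^n$, and
$$N=\frac{2n}{n-2},\qquad c_n=\frac{n-2}{4(n-1)},\qquad
K^2=\frac{4}{n(n-2)\omega_n^{2/n}}.$$
By a theorem of Hebey and Vaugon \cite{hv1}, there is a least constant $B_0(g)$
such that
\begin{equation}\label{sob}
\|u\|_N^2\leq K^2\|\nabla u\|_2^2+B_0(g)\|u\|_2^2
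\qquad\hbox{for all } u\in H_1^2(M).
\end{equation}
Critical functions, introduced in \cite{hv}, arise when the constant
$\alpha_0=K^{-2}B_0(g)$ is replaced by a function. Collion \cite{c} extended
the notion by putting a weight in the $L^N$ norm, and we treat both settings at
once. A \emph{weight} is a smooth function $k$, possibly changing sign,
normalized by $\max_M k=1$. The classical case is $k\equiv 1$. For
$h\in C^\infty(M)$, put
$$Q_{g,h}(u)=\int_M(|\nabla u|^2+hu^2)\,dv_g,\qquad
\mu_{g,h}=\inf\Big\{Q_{g,h}(u):\int_M k|u|^N dv_g=1\Big\}.$$
One always has $\mu_{g,h}\leq K^{-2}$ (see \cite{a}). We call $h$
\emph{coercive} if the first eigenvalue of $\Delta_g+h$ is positive.

\begin{Defi}[\cite{hv}, \cite{c}]
For the metric $g$ and the weight $k$, the function $h$ is
\begin{itemize}
\item subcritical if $\mu_{g,h}<K^{-2}$;
\item weakly critical if it is coercive and $\mu_{g,h}=K^{-2}$;
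\item critical if it is weakly critical and every smooth $h'\leq h$ other than
$h$ is subcritical.
\end{itemize}
An extremal of a weakly critical function $h$ is a nonzero multiple of a
minimizer for $\mu_{g,h}$.
\end{Defi}

When $k\geq 0$, coercivity follows from $\mu_{g,h}>0$, by testing with the
first eigenfunction. A function lying above a weakly critical one is weakly
critical, and subcriticality is an open condition for the uniform norm. Up to
sign, an extremal is smooth and positive. Consequently, a weakly critical
function which has an extremal is critical.

Let $u>0$ be smooth and $\tilde g=u^{N-2}g$, so that $dv_{\tilde g}=u^Ndv_g$.
An integration by parts gives
\begin{equation}\label{conf}
Q_{\tilde g,f}(\varphi)=Q_{g,\mathcal F(u)}(u\varphi),\qquad\hbox{where}\quad
\mathcal F(u)=fu^{N-2}-\frac{\Delta_g u}{u}.
\end{equation}
Thus $f$ is coercive, subcritical, weakly critical or critical for $\tilde g$,
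or has an extremal, exactly when $\mathcal F(u)$ has the same property for $g$.
Moreover,
\begin{equation}\label{confS}
f-c_nS_{\tilde g}=u^{2-N}\big(\mathcal F(u)-c_nS_g\big).
\end{equation}

\subsection{The problem}

Given a smooth function $f$, one looks for a metric conformal to $g$ for which
$f$ is critical. Take first $k\equiv1$. Humbert and Vaugon \cite{huv} proved
that if $n\geq4$ and $(M,g)$ is not conformally diffeomorphic to $S^n$, such a
metric exists if and only if $f$ is positive somewhere. They left the case
$n=3$ open. In that dimension, as Druet \cite{d1,d2} showed, criticality is
governed by the mass of a Green function, which is a nonlocal quantity.

We solve the three-dimensional problem. In every dimension, we also determine
which volumes the metric can have.

\medskip
\noindent{\bf Main theorem.} {\it Let $(M,g)$ be a compact Riemannian manifold
of dimension $n\geq3$ and let $k\equiv 1$. If $n\geq4$, assume that $(M,g)$ is
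not conformally diffeomorphic to $S^n$. Let $f\in C^\infty(M)$ and $V>0$. Then
$f$ is critical for some metric $\tilde g$ conformal to $g$ and of volume $V$
if and only if
\begin{equation}\label{cond}
\max_M f>K^{-2}V^{-2/n}\qquad\hbox{or}\qquad f\equiv K^{-2}V^{-2/n}.
\end{equation}
In particular, $f$ is critical for some conformal metric if and only if it is
positive somewhere.

If $(M,g)$ is not conformally diffeomorphic to $S^3$, then $\tilde g$ can be
chosen so that $f$ has an extremal. In the conformal class of $S^3$, a function
$f$ which is critical for $\tilde g$ has an extremal if and only if
$f=\frac18S_{\tilde g}$.}
\medskip

The spheres of dimension $n\geq4$ must be excluded. There, the only critical
function for $\tilde g$ is $c_nS_{\tilde g}$ (see \cite{hv,huv}), so the
question is the Nirenberg problem, on which we prove nothing. By the obstruction
of Kazdan and Warner \cite{kw}, the positive function $2+x_1$ is then critical
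for no conformal metric. The theorem shows that this obstruction disappears on
$S^3$.

The case of equality in (\ref{cond}) says that every conformal class contains
a metric with $B_0(\tilde g)=Vol_{\tilde g}(M)^{-2/n}$. For $n\geq4$, this
particular case follows from the work of Djadli and Druet \cite{dd}; see also
\cite{hv}.

For nonconstant weights, the closest earlier result is due to Collion
\cite[Theorem 3]{c}. Adapting the method of \cite{huv}, he found a conformal
metric for which $f$ is critical and has an extremal, assuming that $n\geq4$,
that $f$ is coercive for $g$, and that the set of maximum points of $k$ has
empty interior. We remove these three assumptions and prescribe the volume.
Here no manifold has to be excluded. We write $k_+=\max(k,0)$.

\begin{theorem}\label{weight}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq3$, let $k$ be
a nonconstant weight, $f\in C^\infty(M)$ and $V>0$. Assume that
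\begin{equation}\label{condk}
K^2V^{2/n}f(p)>k_+(p)^{2/N}\qquad\hbox{for some }p\in M.
\end{equation}
Then there is a conformal metric of volume $V$ for which $f$ is critical and
has an extremal. If $k\geq0$, then (\ref{condk}) is also necessary for $f$ to
be critical for a conformal metric of volume $V$. Whatever the sign of $k$, the
function $f$ is critical for some conformal metric if and only if it is
positive somewhere.
\end{theorem}

When $k$ changes sign, we do not claim that (\ref{condk}) gives all the
possible volumes.

From \cite{huv} we take the idea of following $\mathcal F$ along a path of
conformal factors, concentrated at one point, which leads from a subcritical to
a weakly critical function. In \cite{huv} the path consists of the powers of a
solution of a nonlinear equation with subcritical exponent. Ours consists of
solutions of linear equations. This allows us to keep the volume fixed and to
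control the mass along the whole path.

\section{Proof of main theorem}

The two theorems are proved together. Unless otherwise stated, $k$ is an
arbitrary weight, and $Z=\{k=1\}$. We omit $g$ from the notation, and $d$ is
the Riemannian distance. Besides (\ref{sob}) and standard elliptic theory, we
use the following results.

\medskip
\noindent(A) (Aubin, see \cite{a}.) If $h$ is coercive and subcritical, then
$\mu_h$ is attained by a smooth $u>0$, and $\Delta u+hu=\mu_hku^{N-1}$.

\smallskip
\noindent(B) (Aubin, Schoen; see \cite{a,s}.) If $k\equiv1$ and $(M,g)$ is not
conformally diffeomorphic to $S^n$, then $c_nS_g$ is subcritical. On the round
sphere, $c_nS_g$ is weakly critical and the constants are extremals.

\smallskip
\noindent(C) (Druet \cite{d3}.) If $S_g(x_0)<0$, there is an open ball $B$
centred at $x_0$ in which every smooth domain has boundary area at least that
of the Euclidean ball of the same volume. By the usual co-area argument, if
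$z\geq0$ is Lipschitz with compact support in $B$, its symmetric decreasing
rearrangement $z^*$ on $\R^n$ then satisfies
$\|\nabla z^*\|_2\leq\|\nabla z\|_2$.

\subsection{Preliminary results}

For coercive $h$, let $G_h$ be the Green function of $\Delta+h$. We recall some
consequences of its parametrix construction (see \cite{a,dhr}). One has
$0<G_h\leq Cd^{2-n}$, and $(n-2)\omega_{n-1}d^{n-2}G_h\to1$ uniformly as
$d\to0$. Also, $G_h$ decreases when $h$ increases. If $n=3$, the function
$G_h-\frac1{4\pi d}$ extends continuously to $M\times M$, and its value at
$(x,x)$ is the \emph{mass} $m_h(x)$. For coercive $h$ and $h'$, the resolvent
identity gives
\begin{equation}\label{res}
m_{h'}(x)-m_h(x)=\int_M(h-h')\,G_h(x,\cdot)\,G_{h'}(x,\cdot)\,dv .
\end{equation}

\begin{Defi}
A smooth function $h$ is admissible if it is coercive and
$$h>c_nS_g\ \hbox{ on }Z\quad\hbox{when } n\geq4,\qquad\qquad
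m_h<0\ \hbox{ on }Z\quad\hbox{when } n=3.$$
\end{Defi}

If $h$ is admissible, so is every smooth function above $h$, and so is
$h-\delta$ for small $\delta>0$. For $n=3$ this follows from (\ref{res}).

We will twice normalize the metric at a point $x_0$. Replace $g$ by $w^{N-2}g$
and $h$ by $w^{1-N}(\Delta w+hw)$, where $w>0$, $w(x_0)=1$ and $dw(x_0)=0$. By
the choice of the Hessian of $w$, the Ricci tensor at $x_0$ can be given any
value. The number $(h-c_nS_g)(x_0)$ is unchanged, by (\ref{confS}). If $n=3$,
the mass $m_h(x_0)$ is unchanged too, since $G_h(x_0,\cdot)$ and $d(x_0,\cdot)$
are both multiplied by $1+O(d(x_0,\cdot)^2)$.

The first assertion of the next lemma is known \cite{d2} and goes back to
Schoen's test functions \cite{s}. The second is the Riemannian counterpart of a
result of Frank, K\"onig and Kova\v r\'\i k \cite[Corollary 2.2]{fkk} on
Euclidean domains.

\begin{lemma}\label{mass}
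Let $n=3$, $k\equiv1$, and let $h$ be weakly critical. Then $m_h\leq0$ on $M$.
Moreover, $m_h(x_0)<0$ at every point where $h(x_0)>\frac18S_g(x_0)$.
\end{lemma}

\noindent{\bf Proof.} Fix $x_0$ and normalize the metric so that
$Ric(x_0)=0$. We must rule out two cases: $m_h(x_0)>0$, and $m_h(x_0)=0$ with
$h(x_0)>0$. Since $n=3$, the whole curvature tensor vanishes at $x_0$. In
normal coordinates $x=r\xi$, $\xi\in S^2$, we thus have
$g_{ij}=\delta_{ij}+O(r^3)$.

Put $\Gamma=4\pi G_h(x_0,\cdot)$. Near $x_0$, the distribution
$(\Delta+h)\big(\Gamma-\frac1r-\frac12h(x_0)r\big)$ is a bounded function. By
elliptic regularity,
$$\Gamma=\frac1r+4\pi m_h(x_0)+b\cdot x+\frac12h(x_0)r+\psi,$$
where $b\in\R^3$, $\psi$ is $C^1$, $\psi(0)=0$ and $d\psi(0)=0$. In the first
case, set $\ell=1$ and $q=4\pi m_h(x_0)$. In the second, set $\ell=2$ and
$q(\xi)=b\cdot\xi+\frac12h(x_0)$. In both cases the mean $\bar q$ of $q$ on
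$S^2$ is positive, and
$$r\Gamma=1+r^\ell q+e,\qquad |e|+r|\nabla e|=o(r^\ell).$$
Let $s=1/\Gamma$, a Lipschitz function on $M$ which vanishes only at $x_0$.
Then
$$s=r\big(1-r^\ell q+o(r^\ell)\big),\qquad
\partial_rs=1-(\ell+1)r^\ell q+o(r^\ell),$$
and the tangential part of $\nabla s$ is $O(r^\ell)$. In the coordinates
$(s,\xi)$ near $x_0$, we obtain
\begin{align*}
dv&=s^2\big(1+(\ell+3)s^\ell q+o(s^\ell)\big)\,ds\,d\xi,\\
s^{-2}|\nabla s|^2dv&=\big(1-(\ell-1)s^\ell q+o(s^\ell)\big)\,ds\,d\xi .
\end{align*}

Consider $u_\eps=\eps^{1/2}(\eps^2+s^2)^{-1/2}$ and write
$u_\eps=\Gamma\varphi$ with $\varphi=su_\eps$. We integrate by parts outside a
ball of radius $r$ about $x_0$, where $(\Delta+h)\Gamma=0$. The boundary term
is $O(r)$, so that
$$Q_h(u_\eps)=\int_M\Gamma^2|\nabla\varphi|^2dv
=\eps^5\int_M\frac{s^{-2}|\nabla s|^2}{(\eps^2+s^2)^3}\,dv .$$
Let $I_j=\int_0^\infty t^j(1+t^2)^{-3}dt$, which is finite for $0\leq j\leq4$.
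The complement of a fixed neighbourhood of $x_0$ contributes $O(\eps^3)$ to
$Q_h(u_\eps)$ and to $\int u_\eps^6dv$. Hence
\begin{align*}
Q_h(u_\eps)&=4\pi\big(I_0-(\ell-1)\bar qI_\ell\,\eps^\ell\big)+o(\eps^\ell),\\
\int_Mu_\eps^6\,dv&=4\pi\big(I_2+(\ell+3)\bar qI_{\ell+2}\,\eps^\ell\big)
+o(\eps^\ell).
\end{align*}
Since $I_0=3\pi/16$ and $I_2=\pi/16$, we have
$4\pi I_0(4\pi I_2)^{-1/3}=K^{-2}$. As $\bar q>0$, it follows that
$Q_h(u_\eps)<K^{-2}\|u_\eps\|_6^2$ for small $\eps$. This contradicts the weak
criticality of $h$. \hfill$\Box$

\medskip
For $k\equiv1$, the next result comes from \cite{dd,hv} when $n\geq4$ and from
\cite{d2} when $n=3$; weighted versions are in \cite{c}. We give a short proof
of the form we need, valid for all dimensions and weights. The use of
symmetrization on level sets of the Green function is in the spirit of Flucher's
work \cite{f} on the Moser--Trudinger inequality.

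\begin{theorem}\label{comp}
Let $h$ be admissible and weakly critical. If $h$ is the uniform limit of
smooth subcritical functions $h_j$, then $h$ has an extremal. In particular,
$h$ is critical.
\end{theorem}

\noindent{\bf Proof.} Since $h$ is coercive, $Q_{h_j}\geq(1-o(1))Q_h$. So $h_j$
is coercive for large $j$, and $\mu_j=\mu_{h_j}$ tends to $K^{-2}$ from below.
By (A), there are smooth $u_j>0$, bounded in $H_1^2(M)$, with
\begin{equation}\label{Ej}
\Delta u_j+h_ju_j=\mu_jku_j^{N-1},\qquad\int_Mku_j^Ndv=1 .
\end{equation}
A subsequence converges weakly to a solution $u\geq 0$ of
$\Delta u+hu=K^{-2}ku^{N-1}$. If $u\not\equiv0$, then
$A=\int ku^Ndv=K^2Q_h(u)$ lies in $(0,1]$. Weak criticality gives
$A\geq A^{2/N}$, so $A=1$ and $u$ is an extremal. We now suppose that
$u\equiv0$ and seek a contradiction.

In this case $\|\nabla u_j\|_2^2\to K^{-2}$. By Lions' concentration-compactness
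lemma \cite{l}, along a subsequence $u_j^Ndv$ converges to a measure
$\sum\nu_i\delta_{x_i}$ with $\nu_i>0$ and $\sum\nu_i^{2/N}\leq1$. Since
$\sum k(x_i)\nu_i=1$, this measure is $\delta_{x_0}$ for some $x_0\in Z$. We
normalize the metric at $x_0$, transforming $h_j$ and $u_j$ accordingly, so
that $S_g(x_0)<0$ and, if $n\geq4$, $h(x_0)>0$. This is possible because $h$ is
admissible. Let $B$ be a ball as in (C). If $n\geq4$, we shrink it so that
$h>0$ on $\bar B$.

\smallskip
\noindent\emph{Convergence to the Green function.} Away from $x_0$, the
functions $u_j^{N-2}$ tend to $0$ in $L^{n/2}_{loc}$. Moser's iteration shows
that $u_j\to0$ locally uniformly on $M\setminus\{x_0\}$. There, (\ref{Ej}) is
a linear equation with locally bounded coefficients. Hence
$\sup_Lu_j\leq C_L\|u_j\|_1$ for each compact $L\subset M\setminus\{x_0\}$. Set
$$a_j=\mu_j\int_Mu_j^{N-1}dv,\qquad v_j=\frac{u_j}{a_j},\qquad
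\sigma_j=\frac{\mu_ju_j^{N-1}}{a_j}=\mu_ja_j^{N-2}v_j^{N-1}.$$
Then $a_j\to0$, $\int\sigma_jdv=1$ and $(\Delta+h_j)v_j=k\sigma_j$. Testing
this equation with the positive first eigenfunction of $\Delta+h$ shows that
$v_j$ is bounded in $L^1$. It is therefore locally uniformly bounded away from
$x_0$, and so $\sigma_jdv\to\delta_{x_0}$. Thus $(\Delta+h)v_j$ is bounded in
$L^1$ and converges weakly to $\delta_{x_0}$. By elliptic estimates, $v_j$
converges to $G=G_h(x_0,\cdot)$ in $L^q(M)$ for $1\le q<\frac n{n-2}$, and
locally uniformly on $M\setminus\{x_0\}$.

\smallskip
\noindent\emph{Symmetrization.} Fix $\tau>\max_{M\setminus B}G$. For large $j$,
the set $\Omega_j=\{v_j>\tau\}$ is nonempty and relatively compact in $B$.
Outside $\Omega_j$ we have $u_j\leq\tau a_j$. Therefore
$$A_j:=\int_{\Omega_j}ku_j^Ndv=1+O(a_j^N),\qquad
\int_{\Omega_j}k\sigma_j\,dv\to1 .$$
Put $z_j=(u_j-\tau a_j)_+$ and $E_j=\int_Mh_jv_j(v_j-\tau)_+dv$. Testing
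(\ref{Ej}) with $z_j$, and using $\mu_j<K^{-2}$ and $N>2$, we get
\begin{equation}\label{up}
\|\nabla z_j\|_2^2=\mu_jA_j-a_j^2\Big(\tau\int_{\Omega_j}k\sigma_jdv+E_j\Big)
\leq K^{-2}-a_j^2\big(\tau+E_j+o(1)\big).
\end{equation}
Let $R_j$ be the radius of the Euclidean ball of volume $Vol(\Omega_j)$, and
consider on $\R^n$ the function
$$z_j^*+\tau a_j\min\big(1,(R_j/|x|)^{n-2}\big).$$
The integral of its $N$-th power is at least
$\int_{\Omega_j}u_j^Ndv\geq A_j$. The sharp Euclidean Sobolev inequality and
(C) give
$$K^{-2}A_j^{2/N}\leq\|\nabla z_j\|_2^2+(n-2)\omega_{n-1}R_j^{n-2}\tau^2a_j^2 .$$
Combining this with (\ref{up}) and dividing by $a_j^2$, we obtain
\begin{equation}\label{key}
\tau+E_j\leq(n-2)\omega_{n-1}R_j^{n-2}\tau^2+o(1).
\end{equation}

If $n\geq4$, then $G$ is not square integrable near $x_0$. Since $h>0$ on
$\bar B$, Fatou's lemma gives $E_j\to+\infty$. This contradicts (\ref{key}),
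because $R_j$ is bounded.

If $n=3$, then $v_j\to G$ in $L^2$ and $m=m_h(x_0)<0$. Near $x_0$ we have
$G\leq\frac1{4\pi d(x_0,\cdot)}+\frac m2$. For large $\tau$, the set
$\{G\geq\tau\}$ is thus contained in the closed ball of centre $x_0$ and radius
$\frac1{4\pi(\tau-m/2)}$. Since
$\limsup Vol(\Omega_j)\leq Vol\{G\geq\tau\}$, we find
$$\limsup_j4\pi R_j\leq\frac{1+O(\tau^{-2})}{\tau-m/2}.$$
Letting $j\to\infty$ in (\ref{key}) yields
$$\int_MhG(G-\tau)_+dv\leq\frac{\tau^2}{\tau-m/2}-\tau+O(\tau^{-1}).$$
As $\tau\to\infty$, the left side tends to $0$ and the right side tends to
$m/2<0$. This contradiction ends the proof. \hfill$\Box$

\medskip
In dimension three, a weakly critical function need not lie above
$\frac18S_g$. However, Lemma \ref{mass} and Theorem \ref{comp} show that
\cite[Theorem 2.1]{huv}, in which $h>c_nS_g$ is assumed at every point, remains
true for $n=3$, contrary to a remark made in that paper.

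\subsection{Proof of main theorem and of Theorem \ref{weight}}

We begin with the necessary conditions. Let $f$ be weakly critical for a metric
$\tilde g$ of volume $V$. By coercivity, $\int f\,dv_{\tilde g}>0$, so $f$ is
positive somewhere. Suppose that $k\geq0$ and that (\ref{condk}) fails. Testing
with the function $1$ and using H\"older's inequality, we get
$$\Big(\int_Mk\,dv_{\tilde g}\Big)^{2/N}\leq K^2\int_Mf\,dv_{\tilde g}
\leq V^{-2/n}\int_Mk^{2/N}dv_{\tilde g}
\leq\Big(\int_Mk\,dv_{\tilde g}\Big)^{2/N}.$$
Equality holds throughout, which forces $k\equiv1$ and
$f\equiv K^{-2}V^{-2/n}$. This proves the necessary conditions in both
theorems.

For $k\equiv1$, condition (\ref{condk}) is the first alternative in
(\ref{cond}). For any $k$, it holds for large $V$ as soon as $f$ is positive
somewhere. Steps \ref{s1} to \ref{s6} construct the metric under this
condition. Step \ref{s7} treats the second alternative in (\ref{cond}) and the
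extremals on $S^3$. We call \emph{spherical} the case in which $k\equiv1$ and
$(M,g)$ is conformally diffeomorphic to $S^n$. Under our hypotheses, it occurs
only for $n=3$.

\begin{step}\label{s1}
Let $h$ be coercive, $p\in M$, $\gamma>1$ and $T\geq0$. For small $\eps>0$ and
$t\in[0,T]$, there are smooth functions $w=w_{\eps,t}>0$ and
$P=P_{\eps,t}\geq0$, continuous in $t$ for the uniform norm, such that
\begin{gather}
\Delta w+(h+t)w=Pw,\qquad\int_Mw^Ndv=1,\label{w1}\\
\mathrm{supp}\,P\subset B_p(C\eps),\qquad P\leq\gamma K^{-2}w^{N-2},\label{w2}\\
w\leq C\eps^{\frac{n-2}2}\big(\eps+d(p,\cdot)\big)^{2-n},\label{w3}
\end{gather}
where $C$ does not depend on $\eps$ or $t$.
\end{step}

Let $U$ be the multiple of $(1+|x|^2)^{1-n/2}$ with $U>0$ and
$\int_{\R^n}U^N=1$. It satisfies $\Delta U=K^{-2}U^{N-1}$. Let $0\leq\chi\leq1$
be smooth, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Put
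$\rho=\chi(x/R)K^{-2}U^{N-1}$, and let $W$ be the Newtonian potential of
$\rho$. Then $U-W$ is the potential of a nonnegative function which vanishes
for $|x|\leq R$ and is $O(|x|^{-n-2})$. Hence $0\leq U-W\leq CR^{-n}$, whereas
$U\geq cR^{2-n}$ on the support of $\rho$. Given $\gamma'\in(1,\gamma)$, we can
therefore fix $R$ so large that
\begin{equation}\label{rho}
\rho\leq\gamma'K^{-2}W^{N-1},\qquad 0<\|W\|_N\leq1 .
\end{equation}

In normal coordinates at $p$, let $\rho_\eps(x)=\eps^{-(n+2)/2}\rho(x/\eps)$,
and define
$$\hat w=(\Delta+h+t)^{-1}\rho_\eps,\qquad w=\frac{\hat w}{\|\hat w\|_N},
\qquad P=\frac{\rho_\eps}{\hat w}.$$
These functions are continuous in $t$ and satisfy (\ref{w1}). Since
$G_{h+T}\leq G_{h+t}\leq G_h$, the estimates on the Green function are uniform
in $t$. Green's formula shows that $\hat w$ satisfies the bound (\ref{w3}), and
that $\eps^{(n-2)/2}\hat w(\eps x)\to W(x)$ locally uniformly in $x$ and
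uniformly in $t$. By dominated convergence, $\|\hat w\|_N\to\|W\|_N$ uniformly
in $t$. This gives (\ref{w3}) for $w$. By (\ref{rho}), we also have
$P\leq(\gamma'+o(1))K^{-2}\hat w^{N-2}$, and (\ref{w2}) follows. This proves
the step.

\medskip
We record some consequences, all uniform in $t$. By (\ref{w3}), $w\to0$ locally
uniformly on $M\setminus\{p\}$ as $\eps\to0$. Hence $w^Ndv\to\delta_p$ and, by
H\"older's inequality, $\int w^{N-2}dv\to0$. Next, $P\leq C\eps^{-2}$. Finally,
(\ref{w1}) gives, for all $\varphi\in H_1^2(M)$,
\begin{equation}\label{pos}
Q_{h+t-P}(\varphi)=\int_Mw^2|\nabla(\varphi/w)|^2dv\geq0 .
\end{equation}

Given $\theta\in(0,1]$ and $\delta>0$, we set
$$H_{\eps,t}=h+t-\delta-(1-\theta)P_{\eps,t}.$$
This function equals $\theta(h+t-\delta/\theta)+(1-\theta)(h+t-P)$. By
(\ref{pos}),
\begin{equation}\label{low}
Q_{H_{\eps,t}}\geq\theta\,Q_{h+t-\delta/\theta}.
\end{equation}

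\begin{step}\label{s2}
Assume that $h-\delta/\theta$ is admissible, and that $\theta=1$ or
$p\notin Z$. Then, for small $\eps$, the function $H_{\eps,t}$ is admissible
for all $t\in[0,T]$.
\end{step}

Write $H=H_{\eps,t}$ and $h'=h+t-\delta$. The function $h'$ lies above
$h-\delta/\theta$, so it is admissible. If $\theta=1$, then $H=h'$. Assume now
that $p\notin Z$. By (\ref{low}), $H$ is coercive and
$Q_H(\varphi)\geq c\|\varphi\|_N^2$, with $c>0$ independent of $\eps$ and $t$.
For small $\eps$ we have $H=h'$ on $Z$, which settles the case $n\geq4$.

Let $n=3$ and $x\in Z$. On the support of $P$, the function $G_{h'}(x,\cdot)$
is bounded independently of $x$, $t$ and $\eps$. Moreover,
$\|P\|_1\leq C\eps$ and $\|P\|_{6/5}\leq C\eps^{1/2}$. The difference
$\zeta=G_H(x,\cdot)-G_{h'}(x,\cdot)$ solves
$$(\Delta+H)\zeta=(1-\theta)P\,G_{h'}(x,\cdot),$$
whose right side is smooth. Testing with $\zeta$ gives
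$\|\zeta\|_6\leq C\eps^{1/2}$. By (\ref{res}),
$$m_H(x)-m_{h'}(x)\leq C\big(\|P\|_1+\|P\|_{6/5}\|\zeta\|_6\big)\leq C\eps .$$
Since $m_{h'}(x)\leq\max_Zm_{h-\delta/\theta}<0$, the step follows.

\begin{step}\label{s3}
Outside the spherical case, there is a function which is both admissible and
subcritical. If moreover $k\equiv1$, there is a weakly critical function which
has an extremal.
\end{step}

Assume first that $k\equiv1$. By (B) and (\ref{sob}), there is a least $t_0$
such that $h=c_nS_g+t_0$ is weakly critical, and $t_0>0$. This function is
admissible: this is immediate if $n\geq4$, and follows from Lemma \ref{mass} if
$n=3$. For small $\delta>0$, the function $h-\delta$ is admissible and
subcritical. By Theorem \ref{comp}, $h$ has an extremal.

Assume now that $k$ is not constant. A large constant $h$ is admissible. For
$n=3$, this follows from (\ref{res}) and from $m_{\alpha_0}\leq0$, which holds
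by (\ref{sob}) and Lemma \ref{mass}. Choose $p$ with $0<k(p)<1$, then
$\theta>0$ with $2\theta<k(p)^{2/N}$, and then $\delta>0$ such that
$h-\delta/\theta$ is admissible. We apply Steps \ref{s1} and \ref{s2} with
$\gamma=2$ and $T=0$. For small $\eps$, the function $H=H_{\eps,0}$ is
admissible. By (\ref{w1}) and (\ref{w2}),
$$Q_H(w)\leq\theta\int_MPw^2dv\leq2\theta K^{-2},$$
while $\int kw^Ndv\to k(p)$. So $H$ is subcritical for small $\eps$. This
proves the step.

\medskip
We now fix $f$, $V$ and $p$ satisfying (\ref{condk}), and make the following
choices in order. None of them depends on $\eps$.
\begin{enumerate}
\item If $p\in Z$, let $\theta=1$. Otherwise, take $\theta$ with
$$k_+(p)^{2/N}<\theta<\min\big(1,K^2V^{2/n}f(p)\big).$$
In both cases, there are $\gamma>1$ and an open ball $B$ centred at $p$ such
that
\begin{equation}\label{B}
K^2V^{2/n}f\geq\gamma\theta\quad\hbox{and}\quad k_+^{2/N}\leq\theta
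\qquad\hbox{on }B.
\end{equation}
\item Outside the spherical case, let $h$ be admissible and subcritical, as in
Step \ref{s3}, and take $\delta>0$ such that $h-\delta/\theta$ is admissible.
In the spherical case, where $\theta=1$, let $h$ be a positive constant small
enough to be subcritical, and let $\delta=h/2$.
\item Take smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$, such that
$\eta_1$ is supported in $B$ and $\eta_2$ vanishes near $p$. Let
$D=\max_M(|\nabla\eta_1|^2+|\nabla\eta_2|^2)$, and take $T>0$ with
\begin{equation}\label{T}
h+T-\delta/\theta\geq\alpha_0+D/\theta .
\end{equation}
\end{enumerate}
With these data, Step \ref{s1} provides $w_{\eps,t}$ and $P_{\eps,t}$. Our path
of conformal factors is
$$u_t=V^{1/N}w_{\eps,t},\qquad t\in[0,T].$$
Each metric $u_t^{N-2}g$ has volume $V$. By (\ref{w1}),
\begin{equation}\label{F}
\mathcal F(u_t)=h+t-P_{\eps,t}+V^{2/n}f\,w_{\eps,t}^{N-2},
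\end{equation}
and this function is continuous in $t$ for the uniform norm.

\begin{step}\label{s4}
For small $\eps$, the function $\mathcal F(u_0)$ is subcritical, and
$\mathcal F(u_t)\geq H_{\eps,t}$ for all $t\in[0,T]$.
\end{step}

By (\ref{F}) and (\ref{w2}), $|\mathcal F(u_0)-h|\leq Cw_{\eps,0}^{N-2}$, which
tends to $0$ in $L^1(M)$. Since $h$ is subcritical, there is a smooth $\varphi$
with $\int k|\varphi|^Ndv=1$ and $Q_h(\varphi)<K^{-2}$. Then
$Q_{\mathcal F(u_0)}(\varphi)\to Q_h(\varphi)$, and the first assertion
follows.

On $B$, we have $V^{2/n}fw^{N-2}\geq\gamma\theta K^{-2}w^{N-2}\geq\theta P$, by
(\ref{B}) and (\ref{w2}). Outside $B$, for small $\eps$ and all $t$, we have
$P=0$ and $V^{2/n}fw^{N-2}\geq-\delta$, by (\ref{w3}). The second assertion now
follows from (\ref{F}).

\begin{step}\label{s5}
For small $\eps$, the function $\mathcal F(u_T)$ is weakly critical.
\end{step}

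By Step \ref{s4}, it is enough to prove this for $H=H_{\eps,T}$, which is
coercive by (\ref{low}). Let $\varphi\in H_1^2(M)$. From (\ref{low}),
(\ref{T}) and (\ref{sob}), we get
$$Q_H(\eta_1\varphi)\geq\theta K^{-2}\|\eta_1\varphi\|_N^2
+D\|\eta_1\varphi\|_2^2 .$$
For small $\eps$, $P$ vanishes on the support of $\eta_2$. There,
$H\geq\alpha_0+D$, so
$$Q_H(\eta_2\varphi)\geq K^{-2}\|\eta_2\varphi\|_N^2+D\|\eta_2\varphi\|_2^2 .$$
Since $\eta_1^2+\eta_2^2=1$, we also have
$$Q_H(\eta_1\varphi)+Q_H(\eta_2\varphi)
=Q_H(\varphi)+\int_M(|\nabla\eta_1|^2+|\nabla\eta_2|^2)\varphi^2dv
\leq Q_H(\varphi)+D\|\varphi\|_2^2 .$$
We combine these three inequalities and use (\ref{B}). This gives
$$K^2Q_H(\varphi)\geq\sum_{i=1}^2\Big(\int_Mk_+|\eta_i\varphi|^Ndv\Big)^{2/N}
\geq\Big(\int_Mk_+|\varphi|^Ndv\Big)^{2/N},$$
the last inequality being the triangle inequality in $L^{N/2}(k_+dv)$. Thus
$\mu_H\geq K^{-2}$, which proves the step.

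\begin{step}\label{s6}
There is $t_*\in(0,T]$ such that $f$ is critical for
$\tilde g=u_{t_*}^{N-2}g$. Outside the spherical case, $f$ has an extremal for
$\tilde g$.
\end{step}

Fix $\eps$ small enough for the previous steps. All the functions
$\mathcal F(u_t)$ are coercive, by Step \ref{s4} and (\ref{low}). So each of
them is either subcritical or weakly critical. The set of $t$ for which
$\mathcal F(u_t)$ is weakly critical is closed, contains $T$ and does not
contain $0$. Let $t_*$ be its least element. Then $F=\mathcal F(u_{t_*})$ is
weakly critical and is a uniform limit of subcritical functions.

If $F$ is admissible, Theorem \ref{comp} shows that it is critical and has an
extremal. By Steps \ref{s2} and \ref{s4}, this always applies outside the
spherical case.

It remains to consider the spherical case with $F$ not admissible. Then $n=3$,
$k\equiv1$, and $m_F(x)\geq0$ at some point $x$. We argue as in \cite{d2}.
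Suppose that a smooth function $F'\leq F$, different from $F$, is not
subcritical. It is then weakly critical, and (\ref{res}) gives
$m_{F'}(x)>m_F(x)\geq0$. This contradicts Lemma \ref{mass}. So $F$ is critical
in this case too.

By (\ref{conf}), the step is proved, and with it Theorem \ref{weight}.

\begin{step}\label{s7}
Conclusion.
\end{step}

From now on, $k\equiv1$. Let $f\equiv K^{-2}V^{-2/n}$. There is a weakly
critical function $h$ with an extremal $u>0$, by Step \ref{s3} or, in the
spherical case, by (B). We normalize $u$ by $\int u^Ndv=V$. Its Euler equation
is then
\begin{equation}\label{eul}
\Delta u+hu=K^{-2}V^{-2/n}u^{N-1},
\end{equation}
that is, $\mathcal F(u)=h$. So $f$ is critical for the metric $u^{N-2}g$, which
has volume $V$, and the constants are extremals.

Finally, let $\tilde g$ be in the conformal class of $S^3$. The function
$\frac18S_{\tilde g}$ has extremals, by (B). For the converse, we use Hersch's
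balancing argument, as in \cite{ei} and \cite{d1}. Let $f$ be critical for
$\tilde g$, with an extremal $u>0$ normalized so that $\hat g=u^4\tilde g$ has
volume $\omega_3$. By (\ref{eul}), the function which corresponds to $f$ in the
metric $\hat g$ is the constant $K^{-2}\omega_3^{-2/3}=\frac34$, and $1$ is an
extremal. The second variation at $1$ gives
$$\int_M|\nabla\varphi|^2_{\hat g}\,dv_{\hat g}\geq3\int_M\varphi^2dv_{\hat g}
\qquad\hbox{whenever }\int_M\varphi\,dv_{\hat g}=0 .$$
By Hersch's lemma, there is a conformal diffeomorphism
$\Phi:(M,\hat g)\to S^3\subset\R^4$ whose four components have mean zero. Write
$\psi^2\hat g$, with $\psi>0$, for the pull-back of the round metric. Summing
the above inequality over the components of $\Phi$, we get
$$3\omega_3\leq3\int_M\psi^2dv_{\hat g}
\leq3\Big(\int_M\psi^3dv_{\hat g}\Big)^{2/3}\omega_3^{1/3}=3\omega_3 .$$
Hence $\psi\equiv1$. So $\hat g$ is round and $\frac34=\frac18S_{\hat g}$. By
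(\ref{confS}), $f=\frac18S_{\tilde g}$. The main theorem is proved.
\hfill$\Box$

\end{document}
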